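\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\Delta}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\num}{\mathrm{num}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\NNef}{NNef}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Restricted base loci on KLT pairs without multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
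\thanks{{\it Math classification:} 14C20}

\begin{abstract}
We give a short proof of the theorem of Cacciola and Di Biagio that, on a KLT
pair, the restricted base locus of a pseudoeffective divisor equals its non-nef
locus. Base points on a resolution are removed by differentiating sections, and
the vanishing of a single $H^1$ then gives the result.
\end{abstract}

\maketitle

\section{Introduction}

Ein, Lazarsfeld, Musta\c t\u a, Nakamaye and Popa \cite{ELMNP} associate to an
$\R$-Cartier divisor $D$ on a normal complex projective variety $X$ its
\emph{restricted base locus}
$$\B_-(D):=\bigcup_{A \text{ ample}} \B(D+A),$$
which is empty exactly when $D$ is nef. Another way of locating the failure of
nefness comes from the work of Nakayama \cite{Nakayama}. If $D$ is
pseudoeffective, it has a \emph{numerical order of vanishing} $v_\num(D)$ along
each geometric valuation $v$, and the centers of the valuations with
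$v_\num(D)>0$ make up the \emph{non-nef locus} $\NNef(D)$ (see
Definition~\ref{def:nnef}).

The inclusion $\NNef(D)\subseteq\B_-(D)$ is immediate, and Boucksom, Broustet
and Pacienza conjectured that it is always an equality
\cite[Conjecture 2.7]{BBP}. The smooth case is
\cite[Lemma V.1.9(1)]{Nakayama} (see also \cite[Proposition 2.8]{ELMNP}):

\begin{theorem}[Nakayama]\label{thm:smooth}
If $D$ is a pseudoeffective $\R$-divisor on a smooth projective variety, then
$\B_-(D)=\NNef(D)$.
\end{theorem}

The purpose of this note is to give a simpler proof of its extension
\cite[Theorem 1.2]{CDB} to singular varieties:

\begin{theorem}[Cacciola--Di Biagio]\label{thm:main}
Let $(X,\D)$ be a KLT pair, with $X$ a normal projective variety and $\D$ an
effective Weil $\Q$-divisor. Then $\B_-(D)=\NNef(D)$ for all pseudoeffective
$\R$-Cartier divisors $D$ on $X$.
\end{theorem}

We obtain it in the stronger form \cite[Theorem 4.5]{CDB}, which applies to any
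effective pair away from its non-klt locus (Theorem~\ref{thm:general}).

The proof in \cite{CDB} compares both loci with the zeroes of the asymptotic
multiplier ideals $\mathcal{J}((X,\D);\|pD\|)$. Its global half is a uniform
generation statement, obtained from Nadel vanishing and Castelnuovo--Mumford
regularity. Its local half amounts to showing that the pair stays KLT when
\emph{any} divisor of small enough multiplicity is added. This uses the
triviality of the multiplier ideal at a smooth point of multiplicity less than
one, a log-resolution on which the boundary components are disjoint, and the
birational transformation rule. The versions in positive and mixed
characteristic, due to Musta\c t\u a \cite{Mustata}, Sato \cite{Sato} and Iwane
\cite{Iwane}, follow a similar plan with test ideals.

Our starting point is that the singularities of these divisors need not be
estimated at all. If a section of $mL$ vanishes to order $k$ at a smooth point,
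then one of its derivatives of order $k$ does not vanish there. That derivative
is a section of $mL+kR$, for a divisor $R$ independent of $m$ and $k$, and when
$k/m$ is small any ample perturbation of $L$ absorbs the twist. This already
proves Theorem~\ref{thm:smooth}, with no cohomology and no resolution of
singularities. At a singular point $x$, the same argument clears the base points
from the whole fiber over $x$ of a resolution. Near that fiber the pair then has
to be perturbed only by \emph{fixed} divisors, and one application of
Kawamata--Viehweg vanishing gives a section on $X$ that is non-zero at $x$.
Thus the only deep results we use are Hironaka's theorem and Kawamata--Viehweg
vanishing, on which the theory of multiplier ideals is itself built.

Both devices are classical. Lowering multiplicities by differentiation comes
from diophantine approximation, and was applied to linear series by Ein,
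K\"uchle and Lazarsfeld \cite{EKL} and by Ein, Lazarsfeld and Nakamaye
\cite{ELN}. Lifting a section from an isolated non-klt center is the method of
Kawamata, Reid and Shokurov; see \cite[\S 3.2]{KM}, \cite[\S 10.4]{LazII}, and
compare \cite[\S V.1]{Nakayama}. Our contribution is to combine them into a
proof of Theorem~\ref{thm:main}. We do not treat the conjecture on arbitrary
normal varieties. In that generality, the related envelope conjecture of
non-Archimedean pluripotential theory has recently been proved, by much heavier
methods, in \cite{Wu} and \cite{FHX}.

Section 2 collects definitions and standard facts. Section 3 deals with smooth
points. Section 4 contains the descent from a resolution and the proof of the
main theorem.

\section{Preliminaries}

\subsection{Notation and conventions}
Varieties are complex, normal, projective and of positive dimension, and points
are closed points. The words \emph{divisor}, \emph{$\Q$-divisor} and
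\emph{$\R$-divisor} stand for Cartier, $\Q$-Cartier and $\R$-Cartier divisors,
except in the expressions ``prime divisor'' and ``Weil $\Q$-divisor''. A
\emph{resolution} of $X$ is a birational morphism $f:Y\to X$ with $Y$ smooth.

A \emph{geometric valuation} $v$ on $X$ is the order of vanishing along a prime
divisor on some resolution, and its \emph{center} $c_X(v)$ is the image of that
prime divisor in $X$. For example, if $y$ is a point of a resolution $f:Y\to X$,
then blowing up $y$ shows that the multiplicity $\mult_y$ is a geometric
valuation on $X$ with center $\{f(y)\}$.

\subsection{Pairs and vanishing}
Let $\D$ be a Weil $\Q$-divisor on $X$. We call $(X,\D)$ a \emph{pair} if
$K_X+\D$ is $\Q$-Cartier, and an \emph{effective pair} if moreover $\D\geq 0$.
On a resolution $f:Y\to X$ we define $\D_Y$ by
$$K_Y+\D_Y=f^*(K_X+\D),\qquad f_*\D_Y=\D.$$

\begin{definition}
The \emph{non-klt locus} $\Nklt(X,\D)$ is the union, over all resolutions, of
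the images in $X$ of the components of $\D_Y$ with coefficient at least $1$. The
pair is \emph{KLT} if this locus is empty.
\end{definition}

A single log-resolution computes this locus \cite[Corollary 2.31]{KM}. Hence,
for any pair, effective or not, and any fixed effective divisor $E$,
\begin{equation}\label{eq:open}
\Nklt(X,\D+\delta E)=\Nklt(X,\D)\quad\text{for all small rational }\delta>0.
\end{equation}

\begin{theorem}[Kawamata--Viehweg, cf.\ {\cite[Theorem 9.1.18]{LazII}}]
\label{thm:KV}
Let $Z$ be a smooth variety, let $B$ be a $\Q$-divisor on $Z$ with simple normal
crossing support, and let $M$ be a divisor such that $M-(K_Z+B)$ is nef and big.
Then $H^1(Z,\OO_Z(M-\lfloor B\rfloor))=0$.
\end{theorem}

\subsection{Asymptotic base loci}

\begin{definition}(cf.\ \cite[Definition 3.5.1]{BCHM},
\cite[Definition 1.12]{ELMNP}).
The \emph{stable base locus} $\B(D)$ of an $\R$-divisor $D$ on $X$ is the
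intersection of the supports of the effective $\R$-divisors $G\sim_\R D$, or $X$
if there are none. The \emph{restricted base locus} $\B_-(D)$ is the union of
the sets $\B(D+A)$ over all ample $\R$-divisors $A$.
\end{definition}

For a $\Q$-divisor $L$ we have $\B(L)=\Bs|kL|$ for all sufficiently divisible
$k$ (\cite[Lemma 3.5.3]{BCHM}, \cite[Proposition 2.1.21]{LazI}). Ampleness of
$\R$-divisors is an open numerical condition. If $A$ is ample, then
$\B(A)=\emptyset$, and so $\B(D+A)\subseteq\B(D)$.

\begin{definition}(cf.\ \cite[\S III.2]{Nakayama}, \cite{BBP}).\label{def:nnef}
Let $v$ be a geometric valuation on $X$. For a big $\R$-divisor $D$, let
$v_\num(D)$ be the infimum of $v(G)$ over the effective $\R$-divisors
$G\equiv D$. For a pseudoeffective $\R$-divisor $D$, set
$$v_\num(D):=\sup_{A\text{ ample}}v_\num(D+A),\qquad
\NNef(D):=\bigcup_{v_\num(D)>0}c_X(v).$$
\end{definition}

Adding an ample divisor does not increase $v_\num$, so the supremum equals
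$\lim_{\varepsilon\to0^+}v_\num(D+\varepsilon A)$ for any ample $A$. If $D$ is
not pseudoeffective, then $\B_-(D)=X$, and $\NNef(D)=X$ by convention. We
therefore consider only pseudoeffective divisors.

\begin{lemma}[cf.\ {\cite[Lemma 2.6]{BBP}}]\label{lem:easy}
If $D$ is a pseudoeffective $\R$-divisor, then $\NNef(D)\subseteq\B_-(D)$.
\end{lemma}

\begin{proof}
Suppose that $c_X(v)$ contains a point $x\notin\B_-(D)$. For each ample $A$,
some effective $G\sim_\R D+A$ misses $x$, and thus has $v(G)=0$. Hence
$v_\num(D)=0$.
\end{proof}

\subsection{Asymptotic orders of vanishing}
For a $\Q$-divisor $L$, let $v(\|L\|)$ be the infimum of $v(G)$ over the
effective $\Q$-divisors $G\sim_\Q L$. Clearly $v(\|mL\|)=m\,v(\|L\|)$ for
positive integers $m$. The following standard approximation takes us from
numerical classes to linear series.

\begin{lemma}[cf.\ {\cite[Lemma 3.3]{ELMNP}}]\label{lem:approx}
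Let $D$ be a pseudoeffective $\R$-divisor and let $A$ be an ample $\R$-divisor.
There is a $\Q$-divisor $L$ such that $D+A-L$ is ample and $v(\|L\|)=0$ for
every geometric valuation $v$ with $v_\num(D)=0$.
\end{lemma}

\begin{proof}
Take $L$ so close to $D+\frac12A$ that $D+A-L$ and $A':=\frac12(L-D)$ are ample.
Suppose $v_\num(D)=0$ and let $\varepsilon>0$. There is an effective
$G_1\equiv D+A'$ with $v(G_1)<\varepsilon$. Since $L-G_1\equiv A'$ is ample,
there is an effective $G_2\sim_\R L-G_1$ with $v(G_2)=0$. Write
$$G_1+G_2=L+\sum r_i\dv(u_i),\qquad r_i\in\R,\quad u_i\in\C(X)^*.$$
The vectors $(r_i)$ for which the right-hand side is effective form a rational
polyhedron, in which rational points are dense. Moving $(r_i)$ to a nearby
rational point of it, we get an effective $\Q$-divisor $G\sim_\Q L$ with
$v(G)<\varepsilon$.
\end{proof}

\section{A special case: smooth points}

Here we show that a divisor can be moved off a smooth point at a cost
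proportional to its multiplicity at that point.

\begin{lemma}\label{lem:diff}
Let $x$ be a smooth point of a variety $X$ and let $L$ be a divisor on $X$.
There is a divisor $R$ such that, for all $m\geq1$ and all $G\in|mL|$,
$$x\notin\Bs|mL+kR|,\qquad\text{where } k=\mult_xG.$$
\end{lemma}

\begin{proof}
Changing $L$ in its linear equivalence class, we may assume $x\notin\supp L$.
Let $t_1,\dots,t_n\in\OO_{X,x}$ be local coordinates. The derivations
$\partial_i=\partial/\partial t_i$ of $\C(X)$ are regular vector fields near
$x$. So there is a hypersurface section $Q$ of $X$ that misses $x$, contains
$\supp L$, and outside which $X$ is smooth and the $\partial_i$ are regular.
Since $X$ is smooth in codimension one, each $\partial_i$ has a finite order of
pole along each component of $Q$. Replacing $Q$ by a multiple, we assume that
these poles are bounded by $Q$. Set $R:=2Q$.

View sections as rational functions. We claim that, for every divisor $N$ with
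$\supp N\subseteq\supp Q$,
\begin{equation}\label{eq:derive}
\partial_i\,H^0(X,\OO_X(N))\subseteq H^0(X,\OO_X(N+R)).
\end{equation}
By normality it is enough to check this along each prime divisor $\Gamma$. Let
$z$ be a uniformizer of $\OO_{X,\Gamma}$, and let $a$ and $q$ be the
coefficients of $\Gamma$ in $N$ and $Q$. The derivation $\theta=z^q\partial_i$
preserves $\OO_{X,\Gamma}$, and for $h\in\OO_{X,\Gamma}$ we have
$$\partial_i(z^{-a}h)=z^{-a-q}\,\theta(h)-a\,z^{-a-q-1}\,h\,\theta(z).$$
The last term occurs only if $a\neq0$, and in that case $q\geq1$. So both terms
lie in $z^{-a-2q}\OO_{X,\Gamma}$, which proves \eqref{eq:derive}.

Now write $G=mL+\dv(u)$. The function $u\in H^0(X,\OO_X(mL))$ vanishes to order
exactly $k$ at $x$, so some derivative
$u'=\partial_{i_1}\cdots\partial_{i_k}u$ has $u'(x)\neq0$. By
\eqref{eq:derive}, applied $k$ times, the divisor $mL+kR+\dv(u')$ is effective.
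It does not pass through $x$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $x$ be a smooth point of a variety $X$ and let $L$ be a $\Q$-divisor with
$\mult_x(\|L\|)=0$. Then $x\notin\B(L+P)$ for every ample $\R$-divisor $P$.
\end{proposition}

\begin{proof}
After rescaling $L$ and $P$ we may assume that $L$ is a divisor. Take $R$ as in
Lemma~\ref{lem:diff}. By hypothesis there are $m\geq 1$ and $G\in|mL|$ with
$\varepsilon:=\frac1m\mult_xG$ so small that $P-\varepsilon R$ is ample. Then
$\B(L+P)\subseteq\B(L+\varepsilon R)$, and by the lemma the latter set does not
contain $x$.
\end{proof}

In particular we recover Theorem~\ref{thm:smooth}, and more generally
\cite[Proposition 3.3]{CDB}:

\begin{corollary}
If $D$ is a pseudoeffective $\R$-divisor on a variety $X$, then $\B_-(D)$ and
$\NNef(D)$ contain the same smooth points of $X$.
\end{corollary}

\begin{proof}
One inclusion is Lemma~\ref{lem:easy}. Let $x\notin\NNef(D)$ be a smooth point,
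let $A$ be ample, and take $L$ as in Lemma~\ref{lem:approx}. Then
$\mult_x(\|L\|)=0$, and Proposition~\ref{prop:smooth} with $P=D+A-L$ gives
$x\notin\B(D+A)$.
\end{proof}

\section{Main results}

To treat an arbitrary point $x\in X$ we apply Proposition~\ref{prop:smooth} on a
resolution, at all the points over $x$. The ample perturbation then lives on the
resolution, and we have to exchange it for a divisor on $X$. The next
proposition does this. It is essential that $H$ and $P$ do not depend on $L$.

\begin{proposition}\label{prop:descent}
Let $(X,\D)$ be an effective pair and let $x\in X\setminus\Nklt(X,\D)$. There
are a resolution $f:Y\to X$, an ample $\Q$-divisor $P$ on $Y$ and a divisor $H$
on $X$ such that, for every divisor $L$ on $X$,
$$\B(f^*L+P)\cap f^{-1}(x)=\emptyset\quad\Longrightarrow\quad
x\notin\Bs|L+H|.$$
\end{proposition}

\begin{proof}
Let $\mathfrak{m}_x$ be the ideal sheaf of $x$. Choose $f$ so that
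$\mathfrak{m}_x\cdot\OO_Y=\OO_Y(-F)$ for an effective divisor $F$; thus
$\supp F=f^{-1}(x)$. Fix an integer $c>0$ such that some component of $F$ has
coefficient at least $1$ in $\D_Y+cF$. Fix an ample divisor $A$ on $X$ such that
$A-(K_X+\D)$ is ample and $\mathfrak{m}_x\otimes\OO_X(A)$ is globally generated,
so that $f^*A-F$ is nef. As $f^*A$ is nef and big, there is an effective divisor
$E$ on $Y$ such that $f^*A-\delta E$ is ample for all small $\delta>0$
\cite[Example 2.2.19]{LazI}. By \eqref{eq:open} we can fix such a rational
$\delta$ with $\Nklt(Y,\D_Y+\delta E)=\Nklt(Y,\D_Y)$. Set
$$P:=f^*A-\delta E,\qquad H:=(c+2)A.$$

Suppose that $\B(f^*L+P)$ misses $f^{-1}(x)$. For $k$ sufficiently divisible,
let $\mu:Z\to Y$ be a common log-resolution of the linear series $|k(f^*L+P)|$
and of $\D_Y$, $E$ and $F$. Put $g:=f\circ\mu$. Dividing the free part and the
fixed part by $k$, we get
$$\mu^*(f^*L+P)=N+G,\qquad N\text{ nef},\quad G\geq0,\quad
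x\notin g(\supp G).$$
The $\Q$-divisor $B:=\D_Z+\delta\mu^*E+c\mu^*F+G$ has simple normal crossing
support, and
$$g^*(L+H)-(K_Z+B)=N+c\,\mu^*(f^*A-F)+g^*(A-K_X-\D)$$
is nef and big. By Theorem~\ref{thm:KV},
\begin{equation}\label{eq:vanishing}
H^1\bigl(Z,\OO_Z(g^*(L+H)-\lfloor B\rfloor)\bigr)=0.
\end{equation}

Write $\lfloor B\rfloor=S+T-W$, where $S$, $T$ and $W$ are effective without
common components, and $S$ consists of those components of the positive part
that $g$ maps to the point $x$. We have the following.
\begin{enumerate}
\item[(a)] $S\neq0$, by the choice of $c$.
\item[(b)] $W$ is $g$-exceptional, because $g_*B\geq\D\geq0$. Hence
$g_*\OO_Z(W)=\OO_X$.
\item[(c)] $x\notin g(\supp T)$. Indeed, a component $\Gamma$ of $T$ does not
appear in $\mu^*F$. So either it appears in $G$, or it has coefficient at least
$1$ in $\D_Z+\delta\mu^*E$. In the second case
$\mu(\Gamma)\subseteq\Nklt(Y,\D_Y)$ by the choice of $\delta$, so that
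$g(\Gamma)\subseteq\Nklt(X,\D)$. In both cases $x\notin g(\Gamma)$.
\end{enumerate}

Let $\mathcal{M}:=\OO_Z(g^*(L+H)+W)$. By \eqref{eq:vanishing}, every section of
$\mathcal{M}$ on the scheme $S+T$ extends to $Z$. By (c), $S$ and $T$ are
disjoint, so every section of $\mathcal{M}$ on $S$ extends to $Z$ as well. Let
$w$ be the section of $\OO_Z(W)$ defining $W$ and let $e$ be a generator of
$\OO_X(L+H)$ near $x$. Extend $(w\cdot g^*e)|_S$ to $Z$. By (b), the extension
has the form $w\cdot g^*s$ with $s\in H^0(X,\OO_X(L+H))$. By (a) there is a
point of $S$ outside $W$, and evaluating there gives $s(x)=e(x)\neq0$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $(X,\D)$ be an effective pair and let $D$ be a pseudoeffective $\R$-divisor
on $X$. Then
$$\B_-(D)\setminus\Nklt(X,\D)=\NNef(D)\setminus\Nklt(X,\D).$$
In particular, Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
Let $x$ be a point outside $\NNef(D)\cup\Nklt(X,\D)$ and let $A$ be an ample
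$\R$-divisor. In view of Lemma~\ref{lem:easy}, it suffices to show that
$x\notin\B(D+A)$. Take $L$ as in Lemma~\ref{lem:approx}, and take $f:Y\to X$,
$P$ and $H$ as in Proposition~\ref{prop:descent}. Fix $m$ so large and divisible
that $mL$ is Cartier and $D+A-L-\frac1mH$ is ample.

For every $y\in f^{-1}(x)$, the valuation $v=\mult_y$ has center $\{x\}$ on $X$.
Thus $v_\num(D)=0$, and so $v(\|L\|)=0$. Pulling back divisors to $Y$ we get
$\mult_y(\|f^*(mL)\|)=0$, and Proposition~\ref{prop:smooth} shows that
$y\notin\B(f^*(mL)+P)$. Therefore $x\notin\Bs|mL+H|$ by
Proposition~\ref{prop:descent}. This concludes the proof, because
$$\B(D+A)\subseteq\B\bigl(L+\tfrac1mH\bigr)\subseteq\Bs|mL+H|$$
by the choice of $m$.
\end{proof}

\begin{remark}
The assumption $x\notin\Nklt(X,\D)$ enters only in (c), where $g(\Gamma)$ is an
irreducible closed subset of $\Nklt(X,\D)$ different from $\{x\}$. So the same
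proof applies when $x$ is an isolated point of $\Nklt(X,\D)$. In particular
$\B_-(D)=\NNef(D)$ whenever $\Nklt(X,\D)$ is finite; compare
\cite[Corollary 4.9]{CDB}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BBP} S.~Boucksom, A.~Broustet, G.~Pacienza,
\emph{Uniruledness of stable base loci of adjoint linear systems via Mori
theory}, Math. Z. \textbf{275} (2013), 499--507.

\bibitem{CDB} S.~Cacciola, L.~Di Biagio,
\emph{Asymptotic base loci on singular varieties},
Math. Z. \textbf{275} (2013), 151--166; arXiv:1105.1253.

\bibitem{EKL} L.~Ein, O.~K\"uchle, R.~Lazarsfeld,
\emph{Local positivity of ample line bundles},
J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{ELMNP} L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, M.~Nakamaye, M.~Popa,
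\emph{Asymptotic invariants of base loci},
Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem{ELN} L.~Ein, R.~Lazarsfeld, M.~Nakamaye,
\emph{Zero-estimates, intersection theory, and a theorem of Demailly},
in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996,
183--207.

\bibitem{FHX} Y.~Fang, J.~Han, M.~Xia,
\emph{The envelope property for unibranch projective varieties},
arXiv:2611.26301.

\bibitem{Iwane} R.~Iwane,
\emph{Non-nef loci in mixed characteristic}, arXiv:2609.02561.

\bibitem{KM} J.~Koll\'ar, S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem{LazI} R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LazII} R.~Lazarsfeld,
\emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Mustata} M.~Musta\c t\u a,
\emph{The non-nef locus in positive characteristic}, arXiv:1109.3825.

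\bibitem{Nakayama} N.~Nakayama,
\emph{Zariski-decomposition and abundance},
MSJ Memoirs \textbf{14}, Mathematical Society of Japan, 2004.

\bibitem{Sato} K.~Sato,
\emph{Stability of test ideals of divisors with small multiplicity},
arXiv:1602.02996.

\bibitem{Wu} L.~Wu,
\emph{On the local theory of non-archimedean psh functions}, arXiv:2609.27610.

\end{thebibliography}

\end{document}
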